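\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\rg}[1]{\langle #1\rangle}

\title[Laurent phenomenon for homogeneous bundles]{Laurent phenomenon for zero loci of homogeneous bundles on Grassmannians of planes}
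\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przyjalkowski and Shramov asked whether Fano zero loci of non-split vector bundles on Grassmannians have Laurent polynomial mirrors, as complete intersections do. We prove this for every completely reducible globally generated homogeneous bundle on a Grassmannian of planes. This includes the varieties of lines on complete intersections of arbitrary multidegree, whenever they are Fano. The Laurent polynomials are explicit and have cyclotomic coefficients. Their construction uses no toric degeneration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror Symmetry predicts that Gromov--Witten invariants of a smooth Fano variety $X$ are computed by periods of a Landau--Ginzburg model. In its most concrete form the prediction asks for a Laurent polynomial in $\dim X$ variables such that the constant terms of its powers are the coefficients of the regularized $I$-series of $X$. Such a polynomial is called a \emph{weak Landau--Ginzburg model}. Its existence is the first part of the conjecture on toric Landau--Ginzburg models, see~\cite{Prz13}.

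The usual construction goes back to Givental~\cite{Gi98}. One presents $X$, or a degeneration of $X$, as a complete intersection in a toric variety, chooses a nef-partition, and makes a birational change of variables. Starting from the models of~\cite{BCKS98}, Przyjalkowski and Shramov~\cite{PS14} did this for complete intersections in Grassmannians of planes. The result was extended to complete intersections in all Grassmannians in~\cite{DH16} and~\cite{PS15}, and its analog for weighted complete intersections was recently proved in~\cite{PS26}. For homogeneous spaces there is also a Lie-theoretic construction, see~\cite{Ri08} and~\cite{MR20}.

Many Fano varieties are cut out in Grassmannians by sections of homogeneous bundles of higher rank. Examples are K\"uchle's fourfolds~\cite{Ku95} and the varieties of lines on hypersurfaces. It is asked in~\cite[\S13]{PS14} what should replace nef-partitions for such varieties, and whether they have weak Landau--Ginzburg models. The closest work is that of Kalashnikov~\cite{Ka19b}, who degenerates the bundle to a sum of reflexive sheaves of rank one. She finds candidate Laurent polynomials for 99 fourfolds and checks twenty terms of their periods. To our knowledge, the question was open even for the varieties of lines on cubic hypersurfaces. We answer it for Grassmannians of planes.

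\begin{theorem}\label{theorem:intro}
Let $\cE$ be a direct sum of irreducible globally generated homogeneous vector bundles on $\Gr(2,n)$. Then every smooth Fano zero locus of $\cE$ has a weak Landau--Ginzburg model. It can be chosen with coefficients in the ring of integers of a cyclotomic field.
\end{theorem}

Taking for $\cE$ a sum of symmetric powers of the dual tautological bundle, we obtain the following.

\begin{corollary}
Let $Y\subset\P^{n-1}$ be a complete intersection of any multidegree. If the scheme of lines on $Y$ is a smooth Fano variety of the expected dimension, then it has a weak Landau--Ginzburg model.
\end{corollary}

The $I$-series of a zero locus is known from the abelian/nonabelian correspondence~\cite{CKS08}. Its coefficients are sums of derivatives of ratios of factorials, and the problem is to write them as constant terms in the right number of variables. Gauss's multiplication formula breaks the factorials into simple factors. Each factor contributes an integral of a multivalued form, so that at first one gets a period of a ramified cover of a torus. We then divide by the symmetric group permuting the factors. This is done in two steps. First, we find a torus chart in which the potential is linear in the elementary symmetric functions of the parameters of the factors. Second, antisymmetrization turns the multivalued form into the logarithmic form of another torus, whose coordinates are the values of a polynomial at roots of unity.

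Several ingredients are known. Our product formula is a form of the Pfaff--Saalsch\"utz identity, and iterating it is the idea behind Andrews's transformation of very-well-poised series, see~\cite{KR07}. The matrices in Section~\ref{section:products} are the whirls of~\cite{LP12}. Pairs of coprime polynomials, with their volume form and torus charts, are studied in~\cite{GSV11} and~\cite{FKRD18}. The commuting matrices in Section~\ref{section:quotient} are a discrete version of the Baxter operators of~\cite{GLO08}. We prove the properties of these objects that we need. We do not prove the Calabi--Yau condition or the toric condition of~\cite{Prz13} for our models.

\medskip
In Sections~\ref{section:weak} and~\ref{section:zero} we recall weak Landau--Ginzburg models and $I$-series of zero loci. In Section~\ref{section:main} we state Theorem~\ref{theorem:main}, which treats all bundles built from the tautological one. Sections~\ref{section:basic}--\ref{section:cyclotomic} contain the constructions, and Section~\ref{section:proof} puts them together. In Section~\ref{section:quotient} we treat the few bundles that involve the quotient bundle and deduce Theorem~\ref{theorem:intro}. Examples and open problems are collected in Sections~\ref{section:examples} and~\ref{section:discussion}.

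\medskip
{\bf Notation and conventions.} We work over $\C$. Fano varieties are connected and have positive dimension. A \emph{smooth zero locus} of a bundle is the zero scheme of a section transverse to the zero section. The tautological subbundle and quotient bundle on a Grassmannian are denoted by $\cS$ and $\cQ$. We write $\ct$ for the constant term. We put $z!=\Gamma(1+z)$, define binomial coefficients accordingly, and put $(z)_e=z(z+1)\cdots(z+e-1)$.

\section{Weak Landau--Ginzburg models}\label{section:weak}

Let $X$ be a smooth Fano variety. The constant term of its $I$-series, restricted to the anticanonical direction, is
$$
I^X(t)=1+\sum_{\beta}\langle\tau_{-K_X\cdot\beta-2}[\mathrm{pt}]\rangle_\beta\, t^{-K_X\cdot\beta},
$$
where $\beta$ runs over effective curve classes with $-K_X\cdot\beta\ge2$. The regularized series is obtained by multiplying the coefficient of $t^i$ by $i!$.

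\begin{definition}
A \emph{weak Landau--Ginzburg model} of $X$ is a Laurent polynomial $f$ in $\dim X$ variables such that $\sum_{i\ge0}\ct(f^i)\,t^i/i!=I^X(t)$.
\end{definition}

By a \emph{chart} on a variety we mean a birational map to a torus. For a chart $x=(x_1,\ldots,x_m)$ put $\Omega(x)=\bigwedge dx_i/x_i$. The next lemma is a version of the well-known invariance of periods under mutations.

\begin{lemma}\label{lemma:charts}
Let $x$ and $y$ be charts on the same variety such that $\Omega(x)/\Omega(y)$ is constant. If a rational function $g$ is a Laurent polynomial in both charts, then its two constant terms coincide.
\end{lemma}

\begin{proof}
Let $c$ be the constant term in the chart $y$. Then $(g-c)\Omega(y)$ is the differential of a rational form, and hence so is $(g-c)\Omega(x)$. Thus $g-c=\sum x_i\,\partial h_i/\partial x_i$ for some rational functions $h_i$. Expanded in the field $\C((x_1))\cdots((x_m))$, the right hand side has zero constant term.
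\end{proof}

\section{Zero loci in Grassmannians}\label{section:zero}

Let $\cE$ be the bundle on $\Gr(k,n)$ obtained from $\cS^\vee$ by a polynomial representation of $\mathrm{GL}_k$. Let $W\subset\Z_{\ge0}^k$ be the multiset of its weights. Define $\iota$ by $\det\cE\cong\cO(n-\iota)$, so that a smooth zero locus of $\cE$ has anticanonical bundle $\cO(\iota)$. Put
\begin{equation}\label{eq:I}
I_d=(-1)^{(k-1)d}\lim_{\xi\to0}\sum_{\substack{e\in\Z_{\ge0}^k\\ \sum e_i=d}}\
\prod_{i<j}\frac{\xi_i-\xi_j+e_i-e_j}{\xi_i-\xi_j}\cdot
\frac{\prod_{w\in W}(w\cdot\xi+1)_{w\cdot e}}{\prod_i(\xi_i+1)_{e_i}^{\,n}}.
\end{equation}
The sum is symmetric in $\xi$ and has at most simple poles along the diagonals, so it is holomorphic at the origin.

\begin{theorem}[{\cite{CKS08}, \cite{KKP03}; see also \cite[\S3]{IIM17} and \cite{Ka19a}}]\label{theorem:I}
If $X$ is a smooth Fano zero locus of $\cE$, then
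$$
I^X(t)=e^{-\alpha t}\sum_{d\ge0}I_d\,t^{\iota d},
$$
where $\alpha=I_1$ for $\iota=1$, and $\alpha=0$ for $\iota>1$.
\end{theorem}

\begin{corollary}\label{corollary:F}
In this situation, let $F$ be a Laurent polynomial in $\dim X+1-\iota$ variables such that $\ct(F^d)=d!^{\iota}I_d$ for all $d$. Then
$$
f=\frac{F}{z_1\cdots z_{\iota-1}}+z_1+\ldots+z_{\iota-1}-\alpha
$$
is a weak Landau--Ginzburg model of $X$.
\end{corollary}

\begin{proof}
One has $\ct(e^{tf})=e^{-\alpha t}\sum_d\ct(F^d)\,t^{\iota d}/d!^{\iota}$.
\end{proof}

Now let $k=2$. Fix $d$, let $x$ be a complex variable, and put $y=d-x$ and
$$
h_d(x)=\frac{\prod_{(a,b)\in W}(ax+by)!}{(x!\,y!)^n}.
$$
For $\xi=(\varepsilon,-\varepsilon)$ and $e=(i,d-i)$ the last fraction in~\eqref{eq:I} equals $h_d(i+\varepsilon)/h_0(\varepsilon)$. Since $h_d(x)=h_d(y)$, letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:I2}
I_d=\frac{(-1)^d}{2}\sum_{i=0}^d\big((x-y)h_d\big)'(i),
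\end{equation}
where the prime denotes the derivative in $x$.

\section{Main theorem}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $\cE$ be a direct sum of non-trivial bundles of the form $\Sym^e\cS^\vee\otimes\cO(a)$, $e,a\ge0$, on $\Gr(2,n)$. Suppose that $N=2n-4-\rk\cE\ge1$ and $\iota\ge0$. Then there is a Laurent polynomial $F$ in $N+1-\iota$ variables, whose coefficients are cyclotomic integers, such that
$$
\ct(F^d)=d!^{\iota}I_d\quad\text{for all } d\ge0.
$$
\end{theorem}

The case $\iota=0$ corresponds to zero loci with trivial canonical class. There the theorem presents $\sum I_dt^d$ as a period of the pencil of $N$-dimensional hypersurfaces $\{tF=1\}$ in a torus.

The proof takes place in a finite-dimensional algebra. Put $p=xy$ and
$$
\Pi_c=\prod_{i=0}^{c-1}(x-i)(y-i)=\prod_{i=0}^{c-1}\big(p-i(d-i)\big),\qquad
\omega_c=\frac{\Pi_c}{c!^2}=\binom xc\binom yc.
$$
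Consider functions of $x$ that are holomorphic near the real segment from $0$ to $d$ and invariant under $x\leftrightarrow y$. They are holomorphic functions of $p$. Let $\cA_d$ be the quotient of their ring by
$$
\Pi_{d+1}=(-1)^{d+1}\prod_{i=0}^d(x-i)^2.
$$
The class of a function in $\cA_d$ is determined by its values and first derivatives at $x=0,\ldots,d$. The elements $\omega_0,\ldots,\omega_d$ form a basis of $\cA_d$, and $\omega_c=0$ in $\cA_d$ for $c>d$. Put
$$
H=\frac{d!}{x!\,y!}.
$$

\begin{lemma}\label{lemma:trace}
The coefficient of $\omega_d$ in $g\in\cA_d$ equals
$$
\frac{(-1)^d}{2}\sum_{i=0}^d\big((x-y)H^2g\big)'(i).
$$
\end{lemma}

\begin{proof}
Since $\Pi_c$ is monic of degree $c$ in $p$, this coefficient is the sum of the residues of $d!^2g\,dp/\Pi_{d+1}$. The pull-back to the $x$-line doubles the sum. One has $dp=(y-x)dx$, and the reflection formula gives
$$
\Pi_{d+1}=(-1)^{d+1}(x!\,y!)^2\,\frac{\sin^2\pi x}{\pi^2}.
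$$
Finally, the residue of $\pi^2\phi(x)\,dx/\sin^2\pi x$ at an integer $i$ is $\phi'(i)$.
\end{proof}

By~\eqref{eq:I2}, we have to compute the coefficient of $\omega_d$ in $d!^\iota h_d/H^2$.

\section{Basic blocks}\label{section:basic}

Define the \emph{basic block}
$$
\Psi(\lambda,\mu)=\sum_{c=0}^d\lambda^{d-c}\mu^c\,\omega_c\in\cA_d.
$$

\begin{lemma}\label{lemma:basic}
The following equalities hold in $\cA_d$.
\begin{itemize}
\item[(i)] $H=\Psi(1,1)$.
\item[(ii)] For every real $\beta>-1$, with the principal branch of $v^\beta$,
$$
\binom{x+\beta}{x}\binom{y+\beta}{y}=\Res_{v=1}\frac{v^\beta\,\Psi(v,1)\,dv}{(v-1)^{d+1}}.
$$
\item[(iii)] With the constant term taken in $s$,
$$
\Psi(\lambda,\mu)\Psi(\lambda',\mu')=\ct\Psi\left(\lambda\lambda'+\frac{\mu\mu'}{s},\ \frac{(\lambda s+\mu)(\lambda's+\mu')}{s}\right).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Gauss's summation formula gives $\sum_{c\ge0}\omega_c={}_2F_1(-x,-y;1;1)=H$, and the series converges locally uniformly in $x$. This proves~(i).

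The right hand side of~(ii) is $\sum_c\binom{\beta+d-c}{d}\omega_c$. The values and first derivatives of both sides at $x=0,\ldots,d$ are rational in $\beta$. So we may assume that $\beta$ is a non-negative integer. The case $\beta=0$ is clear. To pass from $\beta-1$ to $\beta$, multiply by $(x+\beta)(y+\beta)/\beta^2$ and use
\begin{gather*}
(x+\beta)(y+\beta)\,\omega_c=(c+1)^2\omega_{c+1}+(\beta+c)(\beta+d-c)\,\omega_c,\\
(\beta+d-c)\binom{\beta-1+d-c}{d}=(\beta-c)\binom{\beta+d-c}{d}.
\end{gather*}

Comparing the coefficients of $\mu^a\mu'^b$, we see that~(iii) is equivalent to
$$
\omega_a\omega_b=\sum_c\binom ca\binom cb\binom{d-c}{a+b-c}\omega_c.
$$
This is a form of the Pfaff--Saalsch\"utz identity. It follows by induction on $a$ from
$$
\big(p-a(d-a)\big)\omega_c=(c+1)^2\omega_{c+1}+(c-a)(d-a-c)\,\omega_c.\qedhere
$$
\end{proof}

\section{Products of blocks}\label{section:products}

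Iterating Lemma~\ref{lemma:basic}(iii), we can write a product of $m$ basic blocks as a constant term in $m-1$ variables. The Laurent polynomials obtained in this way depend on the order of the factors. In this section we remove this dependence. Let $\C[z]_m$ denote the space of polynomials of degree at most $m$.

\begin{proposition}\label{proposition:symmetric}
For every $m\ge1$ there are linear maps
$$
\Lambda_m,\,M_m\colon\C[z]_m\to\C[y_2^{\pm1},\ldots,y_m^{\pm1}],
$$
defined over $\Z$ and independent of $d$, such that for all $\lambda_j,\mu_j\in\C$ one has
\begin{equation}\label{eq:symmetric}
\prod_{j=1}^m\Psi(\lambda_j,\mu_j)=\ct\Psi\big(\Lambda_m(\Delta),M_m(\Delta)\big),
\quad\text{where }\Delta=\prod_{j=1}^m(\lambda_j-\mu_j+\mu_jz).
\end{equation}
\end{proposition}

Let $\cP_m\cong\C^{m+1}$ be the space of pairs $(A,B)$ of polynomials in $z$ with
$$
\deg A\le\lfloor m/2\rfloor,\qquad \deg B\le\lceil m/2\rceil-1.
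$$
The \emph{top coefficient} of a pair is the coefficient of $z^{\lfloor m/2\rfloor}$ in $A$ for even $m$, and in $B$ for odd $m$. Its vanishing defines $\cP_{m-1}\subset\cP_m$. Let $\rho$ be the resultant of $A$ and $B$, taken with formal degrees $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Thus $\rho\ne0$ exactly when the top coefficient is non-zero and $A$, $B$ have no common root. By Sylvester's formula, for any $z_0$ the linear map
\begin{equation}\label{eq:Sylvester}
\cP_m\to\C[z]_m,\qquad (D,C)\mapsto AD-(z-z_0)BC
\end{equation}
has determinant $\pm A(z_0)\rho$.

Given $\Delta\in\C[z]_m$, define $(D,C)\in\cP_m$ and rational functions $\Lambda$, $M$ of $(A,B)$ by
\begin{equation}\label{eq:LM}
AD-zBC=A(0)\Delta,\qquad \Lambda=\frac{A(0)\Delta(1)}{A(1)},\qquad M=\Lambda-D(1).
\end{equation}
The factor $A(0)$ cancels in Cramer's rule. Hence the coefficients of $\rho D$ are polynomials over $\Z$ in the coefficients of $A$, $B$ and $\Delta$, linear in $\Delta$. Consider the form
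$$
\Theta=\frac{dA\wedge dB}{A(1)\,\rho},
$$
where $dA\wedge dB$ is the coordinate volume form on $\cP_m$. We construct two charts in which $\Theta$ is logarithmic.

The first chart is given by a continued fraction. Start from $(A,B)=(y_0,0)\in\cP_0$, and for $j=1,\ldots,m$ make the substitution
\begin{equation}\label{eq:fraction}
B\mapsto B+y_jA\quad(j\text{ odd}),\qquad A\mapsto A+(1-z)y_jB\quad(j\text{ even}).
\end{equation}

\begin{lemma}\label{lemma:first}
The functions $y_0,\ldots,y_m$ form a chart on $\cP_m$. In this chart $A(1)=y_0$, the function $\pm\rho$ is a monomial, and $\Theta=\pm\Omega(y_0,\ldots,y_m)$.
\end{lemma}

\begin{proof}
After $j$ steps the pair lies in $\cP_j$ and has top coefficient $\ell_j=\pm y_0\cdots y_j$. The $j$-th step is a map $\cP_{j-1}\times\C\to\cP_j$ with Jacobian $\pm\ell_{j-1}$. It is birational, because $\pm y_j$ is the ratio of the leading coefficients of the two new polynomials.

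Let $\delta_j$ be the determinant of~\eqref{eq:Sylvester} on $\cP_j$ for $z_0=1$, so that $\delta_0=y_0$. The coefficient of $z^j$ in the image of $(D,C)$ is $\pm\ell_j$ times the top coefficient of $(D,C)$. The restriction of the map to $\cP_{j-1}$ is the previous map composed with one of the unipotent substitutions $D\mapsto D-(z-1)y_jC$ and $C\mapsto C+y_jD$. Therefore $\delta_j=\pm\ell_j\delta_{j-1}$. This gives $A(1)\rho=\pm\ell_0\cdots\ell_m$, while
$$
dA\wedge dB=\pm\ell_0\cdots\ell_{m-1}\,dy_0\wedge\ldots\wedge dy_m.\qedhere
$$
\end{proof}

The second chart depends on a factorization of $\Delta$.

\begin{lemma}\label{lemma:second}
Let $\mu_j\in\C\setminus\{0,-1\}$, $\lambda_j=1+\mu_j$, and $\Delta=\prod_{j=1}^m(1+\mu_jz)$. There is a chart $(p_0,p_1,s_2,\ldots,s_m)$ on $\cP_m$ in which $\Theta$ is a constant multiple of $\Omega$, and in which $(\Lambda,M)=(\lambda^{(m)},\mu^{(m)})$. Here $(\lambda^{(1)},\mu^{(1)})=(\lambda_1,\mu_1)$ and
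\begin{equation}\label{eq:recursion}
\lambda^{(j)}=\lambda^{(j-1)}\lambda_j+\frac{\mu^{(j-1)}\mu_j}{s_j},\qquad
\mu^{(j)}=\frac{(\lambda^{(j-1)}s_j+\mu^{(j-1)})(\lambda_js_j+\mu_j)}{s_j}.
\end{equation}
\end{lemma}

\begin{proof}
Put $q_j=-\mu_j/p_j$ and consider the product
\begin{equation}\label{eq:whirls}
\begin{pmatrix}A&B\\ zC&D\end{pmatrix}=
\begin{pmatrix}1&p_1\\ zq_1&1\end{pmatrix}\cdots\begin{pmatrix}1&p_m\\ zq_m&1\end{pmatrix}.
\end{equation}
Both $(A,B)$ and $(D,C)$ lie in $\cP_m$. One has $A(0)=D(0)=1$ and $AD-zBC=\Delta$, so $(D,C)$ is the pair from~\eqref{eq:LM}.

\emph{Step 1: birationality.} The last factor in~\eqref{eq:whirls} is invertible unless $z=-1/\mu_m$, where its rows are $(1,p_m)$ and $(1,p_m)/p_m$. By induction on $m$, for general $p_j$ the row $(A,B)$ does not vanish at any $z$. Its top coefficient is $p_1q_2p_3\cdots$, so $\rho\ne0$ for general $p_j$. Note that this does not require the $\mu_j$ to be distinct. Moreover, $p_m$ is the value of $B/A$ at $-1/\mu_m$. Removing the factors one by one, we see that $(p_1,\ldots,p_m)\mapsto(A,B)$ is a birational map to the hyperplane $A(0)=1$. Denote its Jacobian by $J_0$.

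\emph{Step 2: the Jacobian.} In this step we regard the $p_j$ and $q_j$ as independent variables, with $\mu_j=-p_jq_j$. The $2m$ coefficients of $A$, $B$, $C$, $D$ other than $A(0)$ and $D(0)$ are homogeneous polynomials of degrees $1,1,2,2,\ldots,m,m$. Their Jacobian $J$ is therefore homogeneous of degree $m(m-1)$. Compute the Jacobian of the map $(p_j,q_j)\mapsto(A,B,\Delta)$, factoring it first through $(A,B,C,D)$ and then through $(p_j,\mu_j)$. We get
$$
\rho J=\pm\,p_1\cdots p_mJ_0\prod_{i<j}(\mu_i-\mu_j).
$$
Here $p_1\cdots p_mJ_0$ is a non-zero polynomial, namely the determinant formed by applying the operators $p_j\partial_{p_j}-q_j\partial_{q_j}$ to the coefficients of $(A,B)$. The quadrics $\mu_i-\mu_j$ are irreducible, and by Step~1 they do not divide $\rho$. So their product divides $J$. It has degree $m(m-1)$, and hence $p_1\cdots p_mJ_0/\rho$ is a non-zero constant.

Now fix the $\mu_j$ again and parametrize $\cP_m$ by $(p_0A,p_0B)$. The functions $\Lambda$ and $M$ do not depend on $p_0$. Since $\rho$ is homogeneous of degree $m$, we obtain
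\begin{equation}\label{eq:Theta}
\Theta=\mathrm{const}\cdot\frac{\Omega(p_0,\ldots,p_m)}{A(1)},
\end{equation}
with $A$ given by~\eqref{eq:whirls}.

\emph{Step 3: the variables $s_j$.} Let $\left(\begin{smallmatrix}A_j&B_j\\ C_j&D_j\end{smallmatrix}\right)$ be the value at $z=1$ of the product of the first $j$ factors. Its determinant is $\lambda_1\cdots\lambda_j$, and
$$
A_j=A_{j-1}-\frac{\mu_jB_{j-1}}{p_j},\quad C_j=C_{j-1}-\frac{\mu_jD_{j-1}}{p_j},\quad D_j=p_jC_{j-1}+D_{j-1}.
$$
By induction $A_j$ and $C_j$ are non-zero rational functions. Put
$$
\lambda^{(j)}=\frac{\lambda_1\cdots\lambda_j}{A_j},\qquad
\mu^{(j)}=\lambda^{(j)}-D_j=-\frac{B_jC_j}{A_j}.
$$
For $j=1$ this pair is $(\lambda_1,\mu_1)$, and for $j=m$ it is $(\Lambda,M)$. For $j\ge2$ put
$$
s_j=\frac{C_{j-1}(\mu_jB_{j-1}-p_jA_{j-1})}{\lambda_1\cdots\lambda_j}.
$$
This is a non-constant affine function of $p_j$ whose coefficients depend on $p_1,\ldots,p_{j-1}$, and $\partial\log s_j/\partial\log p_j=A_{j-1}/A_j$. The product of these derivatives is $1/A(1)$. So $(p_0,p_1,s_2,\ldots,s_m)$ is a chart, and by~\eqref{eq:Theta} its logarithmic form is proportional to $\Theta$.

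It remains to check~\eqref{eq:recursion}. We have
$$
\lambda^{(j-1)}\lambda_j+\frac{\mu^{(j-1)}\mu_j}{s_j}
=\frac{\lambda_1\cdots\lambda_j}{A_{j-1}}\left(1+\frac{\mu_jB_{j-1}}{p_jA_j}\right)=\lambda^{(j)}.
$$
Furthermore, $\lambda^{(j-1)}\lambda_js_j=-\mu^{(j-1)}\mu_j-p_jC_{j-1}$. As $\lambda_j-\mu_j=1$, the difference of the two right hand sides in~\eqref{eq:recursion} equals
$$
\lambda^{(j-1)}-\mu^{(j-1)}\lambda_j-\lambda^{(j-1)}\lambda_js_j=D_{j-1}+p_jC_{j-1}=\lambda^{(j)}-\mu^{(j)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:symmetric}]
By Lemma~\ref{lemma:first}, the functions $\Lambda$ and $M$ are Laurent polynomials in $y_0,\ldots,y_m$, and their coefficients are integral linear forms in $\Delta$. They do not change when $A$ and $B$ are rescaled independently. Hence they do not involve $y_0$ and are invariant under $y_j\mapsto\kappa^{(-1)^j}y_j$. It follows that setting $y_0=y_1=1$ preserves the constant term of every polynomial in $\Lambda$ and $M$. Define $\Lambda_m(\Delta)$ and $M_m(\Delta)$ by this specialization.

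Both sides of~\eqref{eq:symmetric} are homogeneous polynomials of degree $d$ in each pair $(\lambda_j,\mu_j)$. So we may assume that these pairs are as in Lemma~\ref{lemma:second}. By Lemma~\ref{lemma:basic}(iii), the left hand side is the constant term of $\Psi(\Lambda,M)$ in the chart of Lemma~\ref{lemma:second}. By Lemma~\ref{lemma:charts}, it equals the constant term in the chart of Lemma~\ref{lemma:first}.
\end{proof}

\section{Cyclotomic blocks}\label{section:cyclotomic}

Denote the right hand side of~\eqref{eq:symmetric} by $\Phi_m(\Delta)$, and put $\Phi_0(\Delta)=\Delta^d$. Thus $\Phi_m\colon\C[z]_m\to\cA_d$ is a homogeneous polynomial map of degree $d$. Since every polynomial splits into linear factors, Proposition~\ref{proposition:symmetric} implies
\begin{equation}\label{eq:multiplicative}
\Phi_{m+m'}(\Delta\Delta')=\Phi_m(\Delta)\,\Phi_{m'}(\Delta').
\end{equation}

\begin{definition}
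A sequence of elements $g_d\in\cA_d$, $d\ge0$, is a \emph{block of size $m$ in $\nu$ variables} if $g_d=\ct\Phi_m(\Delta)$ for some
$$
\Delta\in\C[z]_m\otimes\C[t_1^{\pm1},\ldots,t_\nu^{\pm1}]
$$
independent of $d$. We call $\Delta$ the \emph{polynomial} of the block, and $m+\nu$ its \emph{weight}.
\end{definition}

By~\eqref{eq:multiplicative} a product of blocks is a block. One multiplies the polynomials, written in disjoint sets of variables, so that sizes and weights add. By Lemma~\ref{lemma:basic}(i), $H$ is a block of size $1$ and weight $1$, with $\Delta=z$. For $j\ge1$ the scalar
$$
T_j=\frac{(jd)!}{d!^j}
$$
is a block of size $0$ and weight $j-1$, with $\Delta=(1+t_1+\ldots+t_{j-1})^j/(t_1\cdots t_{j-1})$. The remaining blocks that we need are
$$
R_{r,j}=\frac{(rx+jd)!\,(ry+jd)!}{(jd)!^2\,(x!\,y!)^r},\qquad r\ge1,\ j\ge0.
$$

\begin{proposition}\label{proposition:cyclotomic}
Let $\zeta$ be a primitive $r$-th root of unity. If $j>0$, put $m=r$ and $t_0=1$. If $j=0$, put $m=r-1$, $t_0=0$ and $t_r=1$. Let
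$$
P(u)=(1-u^r)\left(t_0+\sum_{l=1}^r\frac{t_l}{1-\zeta^{-l}u}\right).
$$
Then $R_{r,j}$ is a block of size $m$ in the variables $t_1,\ldots,t_m$. Its polynomial $\Delta_{r,j}$ is defined by
$$
\Delta_{r,j}(1-u^r)=\frac{P(0)^j}{t_1\cdots t_r}\prod_{l=1}^rP(\zeta^lu).
$$
\end{proposition}

\begin{proof}
Note that $P$ is a polynomial of degree $m$ in $u$ over $\Z[\zeta][t_1,\ldots,t_m]$, and $P(\zeta^l)=rt_l$. The case $m=0$ is trivial. Put $\beta_i=(jd+i)/r-1$. Gauss's multiplication formula gives
$$
R_{r,j}=r^{rd}\prod_{i=1}^m\binom{x+\beta_i}{x}\binom{y+\beta_i}{y};
$$
for $j=0$ the factor with $i=r$ equals $1$ and is omitted. By Lemma~\ref{lemma:basic}(ii),
\begin{equation}\label{eq:residue}
R_{r,j}=\Res_{v_1=\ldots=v_m=1}\ G\cdot\prod_{i=1}^m v_i^{i/r}\cdot\bigwedge_{i=1}^m\frac{dv_i}{v_i(v_i-1)},
\end{equation}
where
$$
G=\Phi_m\left(r^r\prod_{i=1}^m v_i^{j/r}\,\frac{v_i-1+z}{v_i-1}\right).
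$$
The function $G$ is symmetric. So the residue does not change if we replace the exponents $i/r$ by $\sigma(i)/r$ for a permutation $\sigma$.

Put $u_i=\zeta^iv_i^{1/r}$. Multiply the formula corresponding to $\sigma$ by $\mathrm{sgn}(\sigma)\prod_i\zeta^{i\sigma(i)}$, and sum over $\sigma$. On the left we obtain $R_{r,j}$ times the non-zero determinant $\det(\zeta^{il})_{i,l=1}^m$. On the right, $\prod v_i^{i/r}$ is replaced by $\det(u_i^l)_{i,l=1}^m$. Since $dv_i/v_i=r\,du_i/u_i$, we get
\begin{equation}\label{eq:antisymmetric}
R_{r,j}=\kappa\Res_{u_i=\zeta^i}G\,\eta,\qquad
\eta=\prod_{i<l}(u_l-u_i)\cdot\bigwedge_{i=1}^m\frac{du_i}{u_i^r-1},
\end{equation}
where $\kappa$ does not depend on $d$.

The numbers $\zeta,\ldots,\zeta^m$ are distinct. Hence the coefficients of the monic polynomial $\widetilde P=\prod(u-u_i)$ are local coordinates at the point where the residue is taken. In these coordinates
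$$
\eta=\pm\frac{d\widetilde P}{\prod_{l=1}^r\widetilde P(\zeta^l)},
$$
where $d\widetilde P$ is the coordinate volume form. Write $\widetilde P=P/\ell$, where $\ell$ is the leading coefficient of $P$. This defines new local coordinates $t_1,\ldots,t_m$. If $j>0$, then $\ell=-1$ and the change of coordinates is affine. If $j=0$, it is a projective transformation of $\P^{r-1}$, and its Jacobian is a constant multiple of $\ell^{-r}$. As $\widetilde P(\zeta^l)=rt_l/\ell$, in both cases $\eta$ is a constant multiple of $\Omega(t_1,\ldots,t_m)$. Also, $t_i$ equals $u_i-\zeta^i$ times a unit, so the residue can be taken along the divisors $t_i=0$.

For $z=1-u^r$ we have
$$
r^r\prod_{i=1}^m\frac{v_i-1+z}{v_i-1}=r^r\prod_{l=1}^r\frac{P(\zeta^lu)}{P(\zeta^l)}=\frac{\prod_{l=1}^rP(\zeta^lu)}{t_1\cdots t_r}.
$$
If $j>0$, we also have $\prod v_i^{1/r}=\prod u_i/\zeta^i=P(0)$. Therefore $G=\Phi_m(\Delta_{r,j})$, and~\eqref{eq:antisymmetric} becomes
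$$
R_{r,j}=\kappa'\ct\Phi_m(\Delta_{r,j})
$$
with $\kappa'$ independent of $d$. The case $d=0$ shows that $\kappa'=1$.
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Split $W$ into \emph{pairs} $\{(r+j,j),(j,r+j)\}$ with $r\ge1$, $j\ge0$, and \emph{singletons} $\{(j,j)\}$ with $j\ge1$. Then
$$
n-\iota=\sum_{\text{pairs}}(r+2j)+\sum_{\text{singletons}}j.
$$
Put $T_0=1$. From the definitions we obtain
\begin{equation}\label{eq:decomposition}
\frac{d!^\iota h_d}{H^2}=H^{\iota-2}\prod_{\text{pairs}}\big(R_{r,j}T_j^2H^{2j}\big)\prod_{\text{singletons}}\big(T_jH^j\big).
\end{equation}

We claim that the total exponent of $H$ on the right is non-negative. Otherwise
$$
\iota+\sum_{\text{pairs}}2j+\sum_{\text{singletons}}j\le1.
$$
Then either $\iota\le1$ and all summands of $\cE$ equal $\cS^\vee$, or $\iota=0$ and there is one more summand, which is $\cO(1)$ or $\Sym^2\cS^\vee$. In all these cases $\rk\cE\ge2n-3$, contrary to $N\ge1$.

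Thus~\eqref{eq:decomposition} is a block by Section~\ref{section:cyclotomic}. Let $\Delta$ be its polynomial, $m$ its size, and $\nu$ its number of variables. The size equals $n-2$ minus the number of pairs with $j=0$. Since $\rk\cE\le2n-5$, there are at most $n-3$ pairs, and so $m\ge1$. A pair contributes $2(r+2j)-2$ to the weight, both for $j>0$ and for $j=0$. A singleton contributes $2j-1$. Hence
$$
m+\nu=\iota-2+2(n-\iota)-\rk\cE=N+2-\iota.
$$
Put
$$
F=M_m(\Delta).
$$
This is a Laurent polynomial in $(m-1)+\nu=N+1-\iota$ variables. It does not depend on $d$, and its coefficients are cyclotomic integers. The coefficient of $\omega_d$ in $\Psi(\lambda,\mu)$ is $\mu^d$. So the coefficient of $\omega_d$ in~\eqref{eq:decomposition} is $\ct(F^d)$. By Lemma~\ref{lemma:trace} and~\eqref{eq:I2} it equals $d!^\iota I_d$.
\end{proof}

\section{Quotient bundle}\label{section:quotient}

As we will see, only one bundle involving $\cQ$ needs a new computation. This is $\cQ^\vee(1)=\Lambda^{k-1}\cQ$, where $k=n-2$. Since $\cQ$ is the dual tautological bundle on $\Gr(k,n)\cong\Gr(2,n)$, Theorem~\ref{theorem:I} applies to it, with $\iota=3$.

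For $a\in\C^r$ and $b\in\C^s$ put
$$
J_d(a\,|\,b)=(-1)^{(r-1)d}\sum_{\substack{e\in\Z^r_{\ge0}\\ \sum e_i=d}}
\frac{\prod_{i<j}(a_i-a_j+e_i-e_j)/(a_i-a_j)}{\prod_{i,j}(a_i-a_j+1)_{e_i}\prod_{i,l}(a_i-b_l+1)_{e_i}}.
$$
By~\cite{BCK05}, this is the degree $d$ coefficient of the equivariant $J$-function of $\Gr(r,r+s)$, restricted to a fixed point with tangent weights $a_i-b_l$. The isomorphism $\Gr(r,r+s)\cong\Gr(s,r+s)$ therefore gives
\begin{equation}\label{eq:duality}
J_d(a\,|\,b)=J_d(-b\,|-a).
\end{equation}
This identity is also a limit of Kajihara's Euler transformation~\cite{Kaj04}. We will use it for $r=3$ and $s=k$.

Write $\rg{z}=1/z!$. We need the Chu--Vandermonde and Pfaff--Saalsch\"utz formulas in the form
\begin{align}
\sum_t\rg{t-u}\rg{t-u'}\rg{v-t}\rg{v'-t}&=\frac{\rg{v-u}\rg{v-u'}\rg{v'-u}\rg{v'-u'}}{\rg{v+v'-u-u'}},\label{eq:CV}\\
\sum_t\frac{\rg{t-u}\rg{t-u'}}{\rg{\sigma-t}}\prod_{i=1}^3\rg{x_i-t}&=\prod_{i=1}^3\frac{\rg{x_i-u}\rg{x_i-u'}}{\rg{\sigma-x_i}}.\label{eq:PS}
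\end{align}
Here $t$ runs over $u+\Z$, the numbers $v-u$ and $x_1-u$ are non-negative integers, and $\sigma=x_1+x_2+x_3-u-u'$.

Fix $a_1,a_2,a_3$ with non-integral differences, and put $\Sigma=a_1+a_2+a_3+d$. Consider the pairs $(c,g)$ with $c-a_1$ and $g-a_3$ in $\{0,\ldots,d\}$. Define a matrix $K_b$ depending on $b\in\C$, a row $U$ and a column $V$, indexed by such pairs:
\begin{gather*}
K_b(c,g;c',g')=\rg{g-b}\rg{g-g'}\rg{\Sigma-c-g'-b}\rg{c'-c}\rg{c'-b},\\
U(c,g)=\delta_{g,\,a_3+d}\rg{c-a_1}\rg{c-a_2},\qquad V(c,g)=\delta_{c,\,a_1+d}\rg{g-a_3}\rg{g-a_2}.
\end{gather*}

\begin{lemma}\label{lemma:ladder}
Put $Z_d=UK_{b_1}\cdots K_{b_{k-1}}V$. Then for general $b_j$ one has
$$
Z_d/Z_0=J_d(a_1,a_2,a_3\,|\,b_1,\ldots,b_{k-1},a_2).
$$
\end{lemma}

\begin{proof}
In an entry of $K_bK_{b'}$ the sums over the two intermediate indices separate. Evaluating both by~\eqref{eq:CV}, we get an expression symmetric in $b$ and $b'$. So the matrices $K_b$ commute. They are triangular, with diagonal entries $\prod_i\rg{x_i-b}$, where $x=(c,\Sigma-c-g,g)$. For general $b$ these entries are distinct. Hence the $K_b$ are simultaneously diagonalizable, and there are numbers $w(x)$ such that
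$$
UK_{b_1}\cdots K_{b_l}V=\sum_x w(x)\prod_{i,j}\rg{x_i-b_j}
$$
for all $l$ and all $b_j$.

To find $w(x)$, take $l=3$ and $b_j=x_j$. For any other triple $x'$ some $x_i'-x_i$ is a negative integer. So the right hand side reduces to $w(x)\prod_{i\ne j}\rg{x_i-x_j}$. The left hand side is a sum over $(c_0,g_0),\ldots,(c_3,g_3)$ with $g_0=a_3+d$ and $c_3=a_1+d$. Its terms contain the factors
$$
\rg{c_1-x_1},\qquad\rg{\Sigma-c_1-g_2-x_2},\qquad\rg{g_2-x_3},
$$
whose arguments are integers with sum zero. This forces $c_1=x_1$ and $g_2=x_3$. What remains is the product of a sum over $(c_0,g_1)$ and a sum over $(c_2,g_3)$. The first of them is
\begin{multline*}
\rg{g_0-x_1}\sum_{c_0}\rg{c_0-a_1}\rg{c_0-a_2}\rg{x_1-c_0}\times\\
\times\sum_{g_1}\rg{g_1-x_3}\rg{g_1-x_2}\rg{g_0-g_1}\rg{x_2+x_3-c_0-g_1}.
\end{multline*}
By~\eqref{eq:CV}, followed by~\eqref{eq:PS} with $\sigma=g_0$, it equals $\prod_i\rg{x_i-a_1}\rg{x_i-a_2}$. Symmetrically, the second sum equals $\prod_i\rg{x_i-a_3}\rg{x_i-a_2}$. The reflection formula now gives
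$$
w(x)=\prod_{i<j}\frac{\pi(x_i-x_j)}{\sin\pi(a_i-a_j)}\cdot\prod_i\rg{x_i-a_1}\rg{x_i-a_2}^2\rg{x_i-a_3}.
$$
This vanishes unless $x=a+e$ with $e\in\Z_{\ge0}^3$, and the assertion follows.
\end{proof}

\begin{proposition}\label{proposition:quotient}
Let $n\ge5$, and let $I_d$ be given by~\eqref{eq:I} for the bundle $\Lambda^{k-1}\cS^\vee$ on $\Gr(k,n)$, $k=n-2$. Then there is a Laurent polynomial $F$ over $\Z$ in $n-4$ variables such that $\ct(F^d)=d!^3I_d$ for all $d$.
\end{proposition}

\begin{proof}
The numerator in~\eqref{eq:I} is $\prod_i(\theta-\xi_i+1)_{d-e_i}$ with $\theta=\sum\xi_i$. The sum stays holomorphic at the origin if $\theta$ is regarded as an independent parameter. So we may put $\theta=0$ and use
$$
(1-\xi_i)_{d-e_i}=(-1)^{e_i}\frac{(1-\xi_i)_d}{(\xi_i-d)_{e_i}}.
$$
In the same way, when computing $J_d(\xi\,|-a)$ at $\xi=0$, we may replace the factors $(\xi_i-\xi_j+1)_{e_i}$ by $(\xi_i+1)_{e_i}$. Comparing the two sums, we find
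$$
I_d=(-1)^dd!^k\,J_d(0,\ldots,0\,|\,0,0,d+1).
$$
By~\eqref{eq:duality} and Lemma~\ref{lemma:ladder}, the last factor is the limit of $Z_d/Z_0$ as $a_1,a_2,b_j\to0$ and then $a_3\to-d-1$.

Write $Z_d$ as a sum over $(c_j,g_j)$, $0\le j\le k-1$, and put $g_j=a_3+d-f_j$. After the first limit $Z_0=\rg{a_3}^k$. In the second limit $\rg{g_j}/\rg{a_3}$ tends to $(-1)^{d-f_j}f_j!/d!$. With $f_0=c_{-1}=0$ and $f_k=c_{k-1}=d$, we obtain
$$
d!^3I_d=\sum\frac{d!}{\prod_{i=1}^k(f_i-f_{i-1})!}\cdot\frac{d!}{\prod_{i=0}^{k-1}(c_i-c_{i-1})!}\cdot\prod_{j=1}^{k-1}(-1)^{d-f_j}\binom{f_j}{c_{j-1}},
$$
where the sum is over non-decreasing integer sequences $(f_j)$ and $(c_j)$. This is the constant term of the $d$-th power of
$$
\left(\sum_{i=1}^k(-1)^{i-1}\prod_{j=i}^{k-1}(1+s_j)\right)\left(\sum_{i=1}^k\prod_{j=i}^{k-1}s_j^{-1}\right).
$$
After the monomial substitution $s_2=u/s_1$ this Laurent polynomial contains no negative powers of $s_1$. Setting $s_1=0$ therefore preserves the constant terms of its powers, and leaves $k-2=n-4$ variables.
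\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro}]
Let $X$ be a smooth Fano zero locus of $\cE$. The transverse sections form a Zariski open set, and $I^X$ is deformation invariant. So we may assume that the section is general. One has $\rk\cE<2(n-2)$ and $\deg c_1(\cE)<n$, and no summand of $\cE$ is trivial.

Every summand has the form $\Sym^e\cS^\vee\otimes\cQ'\otimes\cO(a)$, where $e,a\ge0$ and $\cQ'$ is obtained from $\cQ$ by a Schur functor with fewer than $n-2$ rows. If all $\cQ'$ are trivial, we apply Theorem~\ref{theorem:main} and Corollary~\ref{corollary:F}. Otherwise $n\ge4$. A non-trivial $\cQ'$ has rank at least $n-2$, so it occurs in exactly one summand, and $e=0$ there. The non-trivial irreducible representations of $\mathrm{SL}_{n-2}$ of dimension less than $2(n-2)$ are the standard one, its dual, the symmetric square for $n=4$, and the exterior square for $n=6$. Taking the bound on $c_1$ into account, we are left with the following possibilities for this summand.

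\emph{The bundle $\Sym^2\cQ$ for $n=4$, or $\Lambda^2\cQ$ for $n=6$.} In the first case there are no other summands and the zero locus is disconnected. In the second case the zero locus is empty. So these cases do not occur.

\emph{The bundle $\cQ$.} Its zero locus is $\P^{n-2}$, on which $\cS^\vee$ restricts to $\cO\oplus\cO(1)$. So $X$ is a complete intersection in a projective space. It has a weak Landau--Ginzburg model over $\Z$, see~\cite{Prz13}.

\emph{The bundle $\cQ(1)$.} There are no other summands. The section comes from a linear map $\phi\colon\Lambda^2\C^n\to\C^n$. Write the elements of $\Lambda^2(\C^n\oplus\C v_0)$ as $\gamma+v_0\wedge v$. The projection to $\gamma$ identifies the linear section $v=\phi(\gamma)$ of $\Gr(2,n+1)$ with $X$, cf.~\cite{Ma15}. This section has codimension $n$, so Theorem~\ref{theorem:main} applies.

\emph{The bundle $\cQ^\vee(1)$ for $n\ge5$.} The other summands can only be $\cS^\vee$, $\cO(1)$ or $\cO(2)$. A summand $\cS^\vee$ cuts out $\Gr(2,n-1)$, on which $\cQ^\vee(1)$ restricts to $\cQ^\vee(1)\oplus\cO(1)$. So by induction on $n$ we may assume that the other summands are line bundles $\cO(j)$. Each of them multiplies $d!^\iota I_d$ by $T_j$ and increases $\dim X+1-\iota$ by $j-1$. Multiply the Laurent polynomial of Proposition~\ref{proposition:quotient} by the polynomials of these blocks $T_j$, and apply Corollary~\ref{corollary:F}.
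\end{proof}

\section{Examples}\label{section:examples}

To compute $F$ in Theorem~\ref{theorem:main}, one reads off $\Delta$ from~\eqref{eq:decomposition}, builds $(A,B)$ by~\eqref{eq:fraction} with $y_0=y_1=1$, and solves the linear equation in~\eqref{eq:LM}.

\begin{example}
A del Pezzo surface of degree $5$ is a zero locus of $\cO(1)^{\oplus4}$ on $\Gr(2,5)$. Here $m=3$ and $\Delta=z^3$. We have $A=1+(1-z)y_2$ and $B=1+y_3A$, which gives
$$
F=\frac{(1+y_2)(1+y_3)\big(1+y_3(1+y_2)^2\big)}{y_2^2y_3}.
$$
The constant terms of its powers are the Ap\'ery numbers $1,3,19,\ldots$
\end{example}

\begin{example}
Consider the Calabi--Yau threefold cut out by $\cS^\vee(1)\oplus\cO(1)^{\oplus3}$ in $\Gr(2,6)$. The block~\eqref{eq:decomposition} is $H^3R_{1,1}$, so that
$$
F=M_4\left(\frac{(1+t)(z+t)z^3}{t}\right).
$$
For $d=1$ the block equals $(1+3\omega_1)(2+\omega_1)$. For $d=2$ it equals $(1+7\omega_1+19\omega_2)(6+3\omega_1+\omega_2)$. The coefficients of $\omega_d$ are $7$ and $199$, in agreement with~\cite[\S3]{IIM17}.
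\end{example}

\begin{example}
Let $X$ be the variety of lines on a smooth cubic in $\P^{n-1}$, $n\ge6$. It has dimension $2n-8$, and $\iota=n-6$. The block~\eqref{eq:decomposition} is $H^{n-6}R_{1,1}R_{3,0}$. Let $\zeta$ be a primitive cube root of unity, and put $P_i=1+\zeta^{-i}t_1+\zeta^{-2i}t_2$. Then $F=M_{n-3}(\Delta)$, where
$$
\Delta=z^{n-6}\cdot\frac{(1+t)(z+t)}{t}\cdot\frac{P_0^3+(P_1^3-3P_0P_1P_2)(1-z)+P_2^3(1-z)^2}{t_1t_2}.
$$
For $n\ge7$ Corollary~\ref{corollary:F} turns $F$ into a weak Landau--Ginzburg model of $X$. For $n=6$ we obtain a pencil of fourfolds associated with the hyperk\"ahler variety of lines on a cubic fourfold.
\end{example}

\section{Discussion}\label{section:discussion}

In our construction the factorization~\eqref{eq:decomposition} plays the role of a nef-partition. It distributes the $n$ factors $1/(x!\,y!)$ among the Weyl group orbits of weights of $\cE$ and the anticanonical class. It does not come with a degeneration of $X$, so the other two conditions in the definition of a toric Landau--Ginzburg model remain open.

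\begin{problem}
Decide whether the Laurent polynomials constructed above admit Calabi--Yau compactifications.
\end{problem}

Our Laurent polynomials involve roots of unity, whereas the models obtained from nef-partitions have non-negative integer coefficients, up to an additive constant. We do not know whether the roots of unity can be avoided.

\begin{question}
Suppose that the variety of lines on a general hypersurface of large degree is Fano. Does it degenerate to a toric Fano variety? Does it have a weak Landau--Ginzburg model with non-negative coefficients?
\end{question}

Finally, we used that every weight of $\mathrm{GL}_2$ is proportional, modulo the determinant, to a weight of the standard representation. This fails for $\mathrm{GL}_k$ with $k\ge3$.

\begin{problem}
Extend Theorem~\ref{theorem:intro} to arbitrary Grassmannians.
\end{problem}

\end{document}
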